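\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\ct}{ct}

\title[On products of conjugacy classes]
{On products of conjugacy classes:\\
short cycle dependence and asymptotic enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
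We count asymptotically the factorisations of the identity of $\Sym n$ into
three permutations of prescribed cycle types. No factor needs a long cycle, and
the number of cycles, including the number of fixed points, may be linear in
$n$. It suffices, for example, that at most $\delta n$ cycles have length less
than four, where $\delta>0$ is absolute. Up to an exponentially small error, the
logarithm of the normalised number of transitive factorisations is a sum of
powers of $1/n$, whose $j$th coefficient is a universal polynomial in the numbers
of cycles of length at most $j$. We deduce that normalised connection coefficients
in this range are determined asymptotically by the signs and by the cycles of length
$O(\log n)$. This is a counterpart, for three general classes, of theorems of Boccara and
of F\'eray and Rattan on long cycles.
\end{abstract}

\maketitle

\section{Introduction}

We first fix some notation. For a partition $\lambda$ of $n$, let
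$m_i(\lambda)$ be the number of its parts equal to $i$, let
$\Cl_\lambda\subseteq\Sym n$ be the class of permutations of cycle type $\lambda$,
and put $z_\lambda=n!/|\Cl_\lambda|$. We write $[n]=\{1,\dots,n\}$ and
$(x)_k=x(x-1)\cdots(x-k+1)$. The \emph{connection coefficient}
$c^\lambda_{\mu,\nu}$ counts the pairs in $\Cl_\mu\times\Cl_\nu$ whose product is
a given element of $\Cl_\lambda$.

It is convenient to treat the three partitions alike. Let
$\Lambda=(\lambda^1,\lambda^2,\lambda^3)$ be a triple of partitions of $n$. A
\emph{factorisation of type $\Lambda$} is a triple of permutations
$\sigma_r\in\Cl_{\lambda^r}$ with $\sigma_1\sigma_2\sigma_3=1$. One can exist only
if the product of the three signs is $1$, in which case we call $\Lambda$
\emph{even}. The \emph{orbits} of a factorisation are those of the group it
generates, and it is \emph{transitive} if it has one orbit. Set
\[
R(\Lambda)=\frac{n!\;\#\{\text{factorisations of type }\Lambda\}}
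{|\Cl_{\lambda^1}|\,|\Cl_{\lambda^2}|\,|\Cl_{\lambda^3}|},
\qquad\text{so that}\qquad
R(\lambda,\mu,\nu)=\frac{n!\,c^\lambda_{\mu,\nu}}{|\Cl_\mu|\,|\Cl_\nu|}.
\]
Define $T(\Lambda)$ in the same way from the transitive factorisations. Then
$n!\,T(\Lambda)/(z_{\lambda^1}z_{\lambda^2}z_{\lambda^3})$ is the Hurwitz number
counting connected coverings of the sphere with three branch points of profiles
$\Lambda$; see \cite{LZ}. If the product of two classes were equidistributed on a
coset of the alternating group, then $R$ would equal $2$.

Most explicit formulae for these numbers require one of the partitions to be $(n)$;
see Stanley \cite{Sta}, Jackson \cite{Jac}, and Goupil and Schaeffer \cite{GS}.
Boccara \cite{Boc} proved that $R((n),(n-1,1),\lambda)=2$ for every odd $\lambda$.
F\'eray and Rattan \cite{FR} found the phenomenon behind this theorem: if $\mu$ has
a part $n-a$, then $c^\lambda_{(n),\mu}$ depends on $\lambda$ only through its
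sign and its cycles of length less than $a$.

For three general classes, one turns to estimates. The character bounds of Larsen
and Shalev \cite{LaS}, together with the work of Liebeck and Shalev \cite{LiS},
give $R\to2$ for even triples when, for instance, each class has at most
$n^{1/3-\xi}$ cycles for some fixed $\xi>0$. M\"uller and Schlage-Puchta \cite{MSP} obtained an asymptotic
expansion for the subgroup growth of hyperbolic triangle groups, which is a sum of
Hurwitz numbers over certain types. Liang, Xu and Yang \cite{LXY} study the limits
of $R$, and show that any value in $(0,2)$ can occur once two of the classes reach
the scale $\sqrt n$. For general classes with a linear number of short cycles, the results
we know of concern positivity: see Dona \cite{Don}, Keller, Lifshitz, Marmor and
Sheinfeld \cite{KLMS}, and, in prime degree, Song, Wen and Zhang \cite{SWZ}. In the
corresponding regime of linear genus, Budzinski and Louf \cite{BL} count bipartite
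maps with one prescribed degree sequence up to a factor $e^{o(n)}$.\medskip

We give an asymptotic formula in the linear range, with all three types
prescribed. Our only hypothesis concerns cycles of length at most six.

\begin{definition}\label{DefHyp}
Let $(a_1,a_2,a_3)$ be $(2,3,7)$, $(2,4,5)$ or $(3,3,4)$, in some order. A part of
$\lambda^r$ is \emph{deficient} if it is smaller than $a_r$. The triple $\Lambda$
is \emph{$\delta$-hyperbolic} if, for some such choice of $(a_1,a_2,a_3)$, it has
at most $\delta n$ deficient parts in all.
\end{definition}

These are the minimal triples with $1/a_1+1/a_2+1/a_3<1$. The condition holds
whenever at most $\delta n$ parts of $\Lambda$ are smaller than four. Our main
result is the following.

\begin{theorem}\label{ThmMain}
There are an absolute constant $\delta>0$ and explicit polynomials $B_1,B_2,\dots$
with the following properties. The polynomial $B_j$ has degree at most $j+1$, and
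its variables are the multiplicities $m_i(\lambda^r)$ with $i\le j$. For all large
$n$, every even $\delta$-hyperbolic triple $\Lambda$ of partitions of $n$, and
every integer $1\le J\le\delta n$, one has $|B_J(\Lambda)|\le n(n/4)^J$ and
\[
T(\Lambda)=2\exp\Bigg(\sum_{j=1}^{J}\frac{B_j(\Lambda)}{n^j}+O\big(n\,4^{-J}\big)\Bigg).
\]
The implied constant is absolute.
\end{theorem}

The polynomials are defined in \eqref{EqDefB}. Taking $J=\lceil\log_2n\rceil$
gives a relative error $O(1/n)$, and taking $J=\lfloor\delta n\rfloor$ gives an
exponentially small one. When $\lambda^1=(2^{n/2})$, the theorem counts maps
with both their vertex degrees and their face degrees prescribed. For example, it
covers triangulations with any prescribed vertex degrees, provided that at most
$\delta n$ of these are below seven.

The connection coefficients themselves also count factorisations with several
orbits. They satisfy an approximate form of the theorem of F\'eray and Rattan, in
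which no long cycle is needed.

\begin{theorem}\label{ThmDep}
There is an absolute constant $\delta>0$ such that the following holds for large
$n$ and $2\log_2n\le J\le\delta n$. Let $\Lambda$ and $\Lambda'$ be even
$\delta$-hyperbolic triples of partitions of $n$ whose corresponding partitions
have the same multiplicities $m_1,\dots,m_J$. Then
\[
R(\Lambda')=R(\Lambda)\big(1+O(n^24^{-J})\big).
\]
Moreover, with probability $1-O(n^24^{-J})$, all orbits but one of a uniform
random factorisation of type $\Lambda$ have size at most $J$.
\end{theorem}

The proof gives a formula for $R(\Lambda)$, namely \eqref{EqR}. The order $\log n$
cannot be lowered; see Section \ref{SubsectLimits}. When there are fewer
cycles, both formulae become simple.

\begin{corollary}\label{CorFew}
Let $\Lambda$ be an even triple with $\ell$ parts in all, put
$f_r=m_1(\lambda^r)$, and let $n\to\infty$. Then
\begin{align*}
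T(\Lambda)&\sim2\exp\Big(-\frac{f_1f_2+f_1f_3+f_2f_3}{n}\Big)
&&\text{if }\ell=o(n^{2/3}),\\
R(\Lambda)&\sim2\sum_{k\ge0}\frac{(f_1)_k(f_2)_k(f_3)_k}{k!\,(n)_k}
&&\text{if }\ell=o(n^{1/2}).
\end{align*}
In the second case, $R(\Lambda)\to2$ if and only if $f_1f_2f_3=o(n)$.
\end{corollary}

The difficulty in the linear range is cancellation. If all three classes have a
linear number of fixed points, then $R$ can be as large as $n^{cn}$, because of
small planar orbits, whereas $T=e^{O(n)}$. Thus $T$ is far smaller than the
character sum from which it has to be extracted. We restrict the generating series
of character sums to Young diagrams in an $X\times X$ square, divide by the
exponential of the planar series, and prove that the quotient is bounded. The
proof follows the quotient as $X$ varies. Some coefficients are controlled
starting from small $X$, and the others starting from large $X$.

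This two-sided scheme is borrowed from the Lyapunov--Perron construction of
invariant manifolds and from Polchinski's approach to renormalisation \cite{Pol}.
The expansion around diagrams with one long row is akin to the chiral expansion of
Gross and Taylor \cite{GT}. The use of a zero-free disc to truncate a logarithm
follows Barvinok \cite{Bar}.\bigskip

{\em Outline of the paper.}
Section \ref{SectSeries} introduces the generating series and the polynomials
$B_j$. Section \ref{SectPlanar} contains the main estimate. In Section
\ref{SectRow} we use it to discard all diagrams except those with one very long
row or column. Section \ref{SectZero} evaluates the remaining sum and proves
Theorem \ref{ThmMain}. Theorem \ref{ThmDep} and Corollary \ref{CorFew} are proved
in Section \ref{SectOrbits}.

\section{Characters and generating series}\label{SectSeries}

\subsection{Frobenius' formula with content weights}
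For a partition $\theta$, let $H_\theta$ be the product of its hook lengths. The
content $\ct(\square)$ of a box is its column index minus its row index. We regard
the Schur function $s_\theta$ as a polynomial in the power sums. Take three
families of variables $p^r=(p^r_i)_{i\ge1}$, and further variables
$g_0,g_1,\dots$. Put
\[
G(y)=\sum_{j\ge0}g_jy^j,\qquad G_\theta=\prod_{\square\in\theta}G(\ct\square),\qquad
Z=\sum_\theta H_\theta\,G_\theta\,s_\theta(p^1)s_\theta(p^2)s_\theta(p^3),
\qquad F=\log Z.
\]
Only the case of constant $G$ is of interest in the end, but the induction in
Section \ref{SectPlanar} needs a general $G$.

A sequence of transpositions is \emph{monotone} if their larger elements weakly
increase. A \emph{system} on $[d]$ is a sequence
$(\sigma_1,\sigma_2,\sigma_3,\tau_1,\dots,\tau_j)$ in $\Sym d$ with product $1$,
in which $\tau_1,\dots,\tau_j$ is a monotone sequence of transpositions. Its weight
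has a factor $p^r_i$ for each $i$-cycle of $\sigma_r$, and a factor $g_{j_b}$ for
each $b\in[d]$, where $j_b$ transpositions have larger element $b$. The next
statement is standard in the theory of weighted Hurwitz numbers \cite{GH}.

\begin{proposition}
The series $Z$ is the sum over $d$ of $1/d!$ times the total weight of the systems
on $[d]$. The series $F$ is the same sum restricted to transitive systems.
\end{proposition}

\begin{proof}
On the irreducible module indexed by $\theta\vdash d$, the central element
$\sum_\sigma p_{\mathrm{type}(\sigma)}\sigma$ acts by $H_\theta s_\theta(p)$. By
Jucys' theorem \cite{Juc}, the element $\prod_bG\big(\sum_{a<b}(a\ b)\big)$ acts by
$G_\theta$. The coefficient of the identity in a central element, divided by
$d!$, is the sum of its eigenvalues weighted by $H_\theta^{-2}$. This gives the
first assertion. The second follows from the exponential formula.
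\end{proof}

\subsection{A bound on transitive systems}
The letter $C$ denotes absolute constants, which may change from line to line.

\begin{lemma}\label{LemCount}
Consider the transitive systems on $[d]$ with $j$ transpositions in which
$\sigma_1,\sigma_2,\sigma_3$ have $k$ cycles in all. There are none unless
$k-d-j=2-2\gamma$ for an integer $\gamma\ge0$, called the genus. In that case
there are at most $d!\,C^{d+j}d^{2\gamma}$.
\end{lemma}

\begin{proof}
We draw a system as a ribbon graph, as for constellations \cite{LZ}. There is a
vertex for each point of $[d]$. For each cycle of $\sigma_r$ there is a vertex of
colour $r$, joined to the points of that cycle in their cyclic order. Each
transposition is an edge between its two points. Around a point, the edges come in
the order of the factors. The graph is connected, with $d+k$ vertices and $3d+j$
edges. Its faces correspond to the $d$ cycles of the product, so Euler's formula
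gives the first assertion. By monotonicity, the ribbon graph with its labels and
colours determines the system.

Delete the $d-1$ edges dual to a spanning tree of the dual graph. This leaves a
connected ribbon graph with one face and the same vertices. It is specified by the
following data: the points that have lost their edge of each colour, for which
there are at most $8^d$ choices; the three permutations read around the coloured
vertices, such points being fixed; and the monotone sequence of surviving
transpositions.

Write each of the three permutations as the product of a monotone sequence of
minimal length. The four sequences then have total length
$M=(2d+j+1)-k=d+2\gamma-1\le2d+j$. Their larger elements can be chosen in at most
$2^{4d+M}$ ways and their smaller elements in at most $d^M$ ways.

The deleted edges are non-crossing chords of the unique face. They are recovered
from a word of length $2(3d+j)$ recording, around this face, the sides of old
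edges and the openings and closings of chords. Hence there are at most
$C^{d+j}d^{d+2\gamma}$ systems, and $d^d\le e^dd!$.
\end{proof}

Fix $(a_1,a_2,a_3)$ as in Definition \ref{DefHyp}, and put
$\kappa=1-\sum_r1/a_r\ge1/42$. The variable $p^r_i$ is deficient if $i<a_r$. For a
monomial, let $d$ be its number of factors $g_\bullet$, which we call its
\emph{degree}, and let $j$ be the sum of their indices. Let $k$ be its number of
factors $p^\bullet_\bullet$, and $k'$ the number of deficient ones. A monomial is
\emph{balanced} if, for each $r$, the lower indices of its factors $p^r_\bullet$ sum to
$d$. The series $Z$ and $F$ contain only balanced monomials.

By Lemma \ref{LemCount}, the coefficients in $F$ of the monomials with given
$d,j,\gamma$ have sum at most $C^{d+j}d^{2\gamma}$. Since $k\le3d$ and
$k\le k'+(1-\kappa)d$, these monomials satisfy
\begin{equation}\label{EqEuler}
j\le2d+2\gamma-2\qquad\text{and}\qquad\kappa d+j\le2\gamma-2+k'.
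\end{equation}
We write $F_0$ for the part of $F$ of genus zero, which we also call planar.

\subsection{Extracting coefficients}
Given positive weights for the variables, the \emph{norm} of a series is the sum
of the absolute values of its coefficients times the weights of the monomials.
Every such norm is submultiplicative. We write $U^\circ$ for the specialisation of
$U$ at $g_0=t$ and $g_j=0$ for $j\ge1$.

A \emph{collection} is a finite set of distinguishable parts $P$, each with a size
$|P|$ and a colour $r(P)\in\{1,2,3\}$. A triple $\Lambda$ is a collection. A
\emph{subtriple of size $d$} is a subset having total size $d$ in each colour. For
a collection $S$, put
\[
\br{U}_S=\Big(\prod_{P\in S}|P|\,\frac{\partial}{\partial p^{r(P)}_{|P|}}\Big)U\,\Big|_{p=0},
\qquad\text{so that}\qquad
\br{UV}_S=\sum_{S'\subseteq S}\br U_{S'}\br V_{S\setminus S'}.
\]
When $U$ is balanced, we also set $t=1$ in this expression. Thus
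\[
\br{Z^\circ}_\Lambda=n!\,R(\Lambda),\qquad\br{F^\circ}_\Lambda=n!\,T(\Lambda).
\]
Suppose that a collection $\Gamma$ has $m^r_i$ parts of size $i$ and colour $r$,
and that $U$ is a series in the $p^r_i$. Since $\binom mk k!\le m^k$, for positive
numbers $\zeta^r_i$ we have
\begin{equation}\label{EqSubsets}
\sum_{S\subseteq\Gamma}|\br U_S|\prod_{P\in S}\zeta^{r(P)}_{|P|}\le\|U\|
\qquad\text{if each $p^r_i$ has weight at least }i\,m^r_i\,\zeta^r_i.
\end{equation}

We can now define the polynomials $B_j$. Write $p-1$ for the family $(p_i-1)_i$,
and set
\begin{align}
A_x&=\sum_\pi t^{|\pi|}H_\pi\prod_{\square\in\pi}\Big(1+\frac1{x-\ct\square}\Big)
\prod_{r=1}^3s_\pi(p^r-1),\notag\\
q_d(\Gamma;\hbar)&=\frac1{(1/\hbar)_d}\sum_{S\subseteq\Gamma}
\big\langle[t^d]\,A_{1/\hbar-d}/Z^\circ\big\rangle_S,\label{EqDefq}\\
\sum_{j\ge1}B_j(\Gamma)\,\hbar^j&=\log\sum_{d\ge0}q_d(\Gamma;\hbar).\label{EqDefB}
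\end{align}
Here $q_0=1$. The function $q_d$ is rational in $\hbar$, vanishes to order at least $d$ at
$\hbar=0$, and is polynomial in the $m^r_i$ with $i\le d$. So \eqref{EqDefB} is
an identity of formal series, and it defines $B_j$ as a polynomial with rational coefficients in the
$m^r_i$ with $i\le j$.

\subsection{Constants}
We shall choose, in this order, a large constant $C_0$ and small positive
constants $\rho$, $\eta$ and $\delta$. Finally $n$ is taken large. The constants
$C$ never depend on $\eta$ or $\delta$, and in Section \ref{SectPlanar} they do not depend on
$\rho$. The constants $C_\eta$ may depend on $\eta$. Those implied by $O(\cdot)$
may depend on all four. We put
\[
N=C_0n,\qquad\Delta=\lfloor\sqrt n\rfloor,\qquad D=\lfloor\eta n\rfloor.
\]

\section{Removing the planar factorisations}\label{SectPlanar}

In this section and the next, we work modulo monomials of degree greater than $n$.
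A \emph{scale} is an integer $X\equiv D\pmod\Delta$ with
$\frac12n^{19/20}\le X\le N$. The norm $\|\cdot\|_X$ is given by the weights
\[
w_X(g_j)=\frac{\rho}{X^{j+1}},\qquad
w_X(p^r_i)=\begin{cases}X/i&\text{if }i\ge a_r,\\
(X/i)\,(X/N)^{17}&\text{if }i<a_r.\end{cases}
\]
The exponents are chosen so that
\begin{equation}\label{EqWeights}
i\,w_X(p^r_i)\ge n^{1/10}/C\ \text{ for all scales},\qquad
w_X(p^r_i)\le X^{\min(1,\,i/a_r)}\ \text{ if }X\le n^{19/20}.
\end{equation}
Indeed, in the second case a deficient weight is at most $X^{2/19}\le X^{1/7}$.

Let $Z_X$ be the part of the sum $Z$ indexed by the diagrams contained in the
$X\times X$ square, and put $\tZ_X=Z_Xe^{-F_0}$. For such a diagram $\theta$ one has
\begin{equation}\label{EqContent}
\|G_\theta\|_X\le(3\rho/X)^{|\theta|}.
\end{equation}
To see this, use $\|G(y)\|_X=\rho/(X-|y|)$, and apply the inequality
$(X')_m\ge(X'/e)^m$, valid for integers $m\le X'$, to the arm and the leg of each diagonal
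hook. The goal of the section is the following estimate.

\begin{proposition}\label{PropKey}
For every scale $X$, one has $\|\tZ_X\|_X\le9$.
\end{proposition}

\subsection{Lemmas on long rows and columns}\label{SubsectFrames}
Remove from a diagram its first row if that is at least as long as its first
column, and its first column otherwise. Repeat until nothing is left. The pieces
removed are the \emph{lines} of the diagram. We record them as pairs
$(x_b,\epsilon_b)$, where $x_1\ge x_2\ge\cdots$ are the lengths, and $\epsilon_b$
is $1$ for a row and $-1$ for a column. If $\theta$ has first line $(x,\epsilon)$
and remainder $\pi$, then
\begin{align}
H_\theta&=x!\,H_\pi\prod_{\square\in\pi}\Big(1+\frac1{x-\epsilon\ct\square}\Big),\label{EqHook}\\
s_\theta(p)&=\epsilon^x\,[z^x]\exp\Big(\epsilon\sum_i\frac{p_iz^i}{i}\Big)\,
s_\pi\big((p_i-\epsilon z^{-i})_i\big).\label{EqBern}
\end{align}
For a row, the product in \eqref{EqHook} telescopes along the columns of $\pi$, and
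\eqref{EqBern} is Bernstein's formula \cite[I.5, Example 29]{Mac}. For a column,
transpose the diagram.

Fix a scale $X>n^{19/20}$ and a diagram $\theta$ with at most $n$ boxes. Let $Y$ be
the largest scale not exceeding $X-\Delta$ such that no line of $\theta$ has length
in $(Y,Y+\Delta]$. It exists because at most $2n^{1/20}$ lines are longer than the
smallest scale. If $s$ lines are longer than $Y$, then
\begin{equation}\label{EqFrame}
s\le2n^{1/20},\qquad x_b>Y+\Delta\ \ (b\le s),\qquad Y+\Delta\le X\le Y+(s+1)\Delta.
\end{equation}
In particular $X\le2Y$. Removing these $s$ lines leaves a diagram $\pi$ in the
$Y\times Y$ square.

Any other diagram in that square may take the place of $\pi$. Indeed, put the
lines back in the order $s,\dots,1$. At each stage, the first row either has a length
determined by these lines alone, or has length at most $Y+s<x_s-1$. The same holds
for the first column. So the conditions for the next piece to be the first line of
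a diagram do not involve $\pi$. We call the diagram $\omega$ obtained for
$\pi=\emptyset$ the \emph{frame} of $\theta$ at scale $X$. It determines $Y$, and it may be empty.

Let $Z^\omega$ be the part of $Z$ indexed by the diagrams with frame $\omega$. Then
$Z=\sum_\omega Z^\omega$, and $Z_X-Z_{X-\Delta}$ is the sum over the frames with
$X-\Delta<x_1\le X$.

To express $Z^\omega$, take variables $\bz=(z_{r,b})$ for $r\le3$ and $b\le s$. Put
$E_b=\sum_{b<b'\le s}\epsilon_{b'}$ and
\begin{gather*}
\Xi=\prod_r\prod_{b<b'}\Big(1-\frac{z_{r,b'}}{z_{r,b}}\Big)^{\epsilon_b\epsilon_{b'}},\qquad
V=\exp\Big(\sum_{r,b,i}\frac{\epsilon_b\,p^r_i\,z_{r,b}^i}{i}\Big),\\
K(y)=\prod_{b=1}^s\Big(1+\frac1{x_b-\epsilon_b(y-E_b)}\Big).
\end{gather*}
We expand $\Xi$ in powers of the ratios shown. Let $\Phi$ be the substitution
\[
p^r_i\mapsto p^r_i-\sum_b\epsilon_bz_{r,b}^{-i},\qquad
g_j\mapsto[y^j]\,G(y-E_0)K(y).
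\]
Write $[\bz^\bx]$ for the coefficient of $\prod_{r,b}z_{r,b}^{x_b}$.

\begin{lemma}\label{LemPeel}
For every frame, $Z^\omega=\pm H_\omega G_\omega\,[\bz^\bx]\;\Xi\,V\,\Phi(Z_Y)$.
\end{lemma}

\begin{proof}
Apply \eqref{EqHook} and \eqref{EqBern} to the $s$ lines in turn. A box with content
$y$ in $\pi$ has content $y-E_b$ in the diagram left after $b$ steps. Hence
$H_\theta G_\theta=H_\omega G_\omega H_\pi\prod_{\square\in\pi}G(\ct\square-E_0)K(\ct\square)$.
The factor $\Xi$ arises when the shift of the $p^r_i$ made at step $b$ is applied
to the exponential of step $b'$. Now sum over $\pi$.
\end{proof}

We extract coefficients by Cauchy's formula on the torus
$|z_{r,b}|=e^{-b/(sn)}$. On this torus,
\begin{equation}\label{EqTorus}
|z_{r,b}^{-i}|\le e\quad(i\le n),\qquad|\bz^{-\bx}|\le e^3,\qquad|\Xi|\le n^{3s^2}.
\end{equation}

\begin{lemma}\label{LemShift}
For every frame, and $\bz$ on the torus, one has
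$\|\Phi(Z_Y)e^{-F_0}\|_X\le e^{(s+1)X}\|\tZ_Y\|_Y$.
\end{lemma}

\begin{proof}
We first bound $\Phi$ on balanced series. By \eqref{EqWeights}, \eqref{EqFrame} and
\eqref{EqTorus}, for $i\le n$,
\[
\|\Phi p^r_i\|_X\le w_X(p^r_i)+3s\le\big(1+C(s+1)n^{-1/10}\big)^i\,w_Y(p^r_i).
\]
Write $\ll$ for coefficientwise domination of power series in $y$. The norms of the
coefficients of $G(y-E_0)$ are dominated by $\rho/(X-s-y)\ll\rho/(Y-y)$. The gap
above $Y$ gives $K(y)\ll\big(1+1/(Y+\Delta/2-y)\big)^s$. By partial fractions,
\[
\frac1{(Y-y)(Y+\Delta/2-y)}\ll\frac2\Delta\cdot\frac1{Y-y}.
\]
Therefore $\|\Phi g_j\|_X\le(1+2/\Delta)^sw_Y(g_j)$. In a balanced monomial of degree $d\le n$, the lower indices of the $p^r_i$
sum to $3d$. So, for every balanced series $U$,
\[
\|\Phi U\|_X\le\exp\big(C(s+1)n^{9/10}\big)\|U\|_Y\le e^{(s+1)X/2}\|U\|_Y .
\]
Thus $\Phi$ is a continuous homomorphism on balanced series of finite norm, and
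\[
\Phi(Z_Y)e^{-F_0}=\Phi(\tZ_Y)\exp(\Phi F_0-F_0).
\]
It remains to show that $\|\Phi F_0-F_0\|_X\le sX/2$.

Introduce the larger weights $\bar w(p^r_i)=X$ and
$\bar w(g_j)=\rho(X/4)^{-j-1}$. Every variable $v$ that occurs satisfies
\[
\|v\|_X\le\bar w(v),\qquad\|\Phi v-v\|_X\le(Cs/X)\,\bar w(v).
\]
For $v=p^r_i$ this is immediate. For $v=g_j$, apply Cauchy's inequality on the circle
$|y|=X/4$, where $|K(y)-1|\le Cs/X$ and $\|G(y-E_0)-G(y)\|_X\le Cs\rho/X^2$.

A monomial of $F_0$ has at most $4d$ factors and has $j\le2d$. Its $\bar w$-weight
is $\rho^d4^{d+j}X^2$. Since $Cs/X\le1$, applying $\Phi$ changes it by at most
$16^dCs/X$ times this weight. By Lemma \ref{LemCount},
\[
\|\Phi F_0-F_0\|_X\le\frac{Cs}X\sum_{d\ge1}(C\rho)^dX^2\le\frac{sX}2
\]
when $\rho$ is small.
\end{proof}

Put $M=\max_X\|\tZ_X\|_X$, the maximum being over all scales. It is finite, by \eqref{EqContent} and because $F_0$ has
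finitely many terms of degree at most $n$.

\begin{lemma}\label{LemStep}
For every scale $X>n^{19/20}$, one has $\|\tZ_X-\tZ_{X-\Delta}\|_X\le e^{-X}M$.
\end{lemma}

\begin{proof}
The frames involved have $s\ge1$ lines and lie in the $X\times X$ square. They have
at least $sX/2$ boxes, and their hook lengths are at most $2X$. So
\eqref{EqContent} gives $H_\omega\|G_\omega\|_X\le(6\rho)^{sX/2}$. On the torus,
$\|V\|_X\le\exp(3s\sum_iX/i^2)\le e^{5sX}$. There are at most $(2n)^s$ frames with
$s$ lines, and $(2n)^se^3n^{3s^2}\le e^{sX}$. By Lemmas \ref{LemPeel} and
\ref{LemShift}, the norm in question is at most
\[
M\sum_{s\ge1}\big(e^8\sqrt{6\rho}\,\big)^{sX},
\]
which is at most $e^{-X}M$ when $\rho$ is small.
\end{proof}

\subsection{The extreme scales}

\begin{lemma}\label{LemEnds}
If $X$ is the largest scale, then $\|\tZ_X\|_X\le e$. If $X\le n^{19/20}$, then
$\|\tZ_X\|_X\le2e$.
\end{lemma}

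\begin{proof}
The largest scale exceeds $n$, so there $\tZ_X=\exp(F-F_0)$. A monomial of genus
$\gamma$ has weight at most $\rho^dX^{2-2\gamma}$. By Lemma \ref{LemCount} and
\eqref{EqEuler},
\[
\|F-F_0\|_X\le\sum_{1\le d\le n}(C\rho)^d\sum_{\gamma\ge1}(Cd/X)^{2\gamma-2}\le1
\]
when $C_0$ is large and $\rho$ is small.

Now let $X\le n^{19/20}$. By \eqref{EqWeights}, a balanced monomial of degree $d$
has weight at most $\rho^d$. Hence $\|F_0\|_X\le\sum_{d\ge1}(C\rho)^d\le1$, and it
suffices to prove that $\|Z_X\|_X\le2$.

Fix a colour $r$ and write $a=a_r$. For $1\le x\le2X$, put $z=\frac14(x/X)^{1/a}$.
Then \eqref{EqWeights} gives $w_X(p^r_i)z^i\le x2^{-i}$ for all $i$. The complete
and elementary symmetric functions $h_x(p^r)$ and $e_x(p^r)$ therefore have norm at most
\[
z^{-x}\exp\Big(\sum_i\frac{w_X(p^r_i)z^i}{i}\Big)\le z^{-x}e^x\le C^x\Big(\frac{X^x}{x!}\Big)^{1/a}.
\]
In Frobenius notation,
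$s_{(\alpha|\beta)}=\sum_{k=0}^\beta(-1)^kh_{\alpha+1+k}e_{\beta-k}$. With
$x=\alpha+\beta+1$, we have $(\alpha+1+k)!\,(\beta-k)!\ge2^{-x}\alpha!\,\beta!$. So
$\|s_{(\alpha|\beta)}(p^r)\|_X\le C^x\big(X^x/(\alpha!\,\beta!)\big)^{1/a}$ whenever
$\alpha,\beta<X$.

Let $\theta=(\alpha_1,\dots,\alpha_m|\beta_1,\dots,\beta_m)$ be a diagram with $d\ge1$
boxes in the square, and put $\Pi=\prod_i\alpha_i!\,\beta_i!\le X^d$. Giambelli's
formula $s_\theta=\det(s_{(\alpha_i|\beta_j)})$, together with $m!\le2^{m^2}\le2^d$, gives
\[
\|s_\theta(p^r)\|_X\le C^d(X^d/\Pi)^{1/a_r}.
\]
The hook formula in Frobenius coordinates gives
\[
H_\theta=\Pi\,\frac{\prod_{i,j}(\alpha_i+\beta_j+1)}
{\prod_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)}
\le\Pi\,\frac{(d/m)^{m^2}}{\prod_{i<m}i!^2}
\le\Pi\Big(\frac{Cd}{m^2}\Big)^{m^2}\le C^d\,\Pi,
\]
where the first inequality uses the arithmetic-geometric mean inequality. With
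\eqref{EqContent}, the term of $\theta$ in $Z_X$ has norm at most
$(C\rho)^d(\Pi/X^d)^\kappa\le(C\rho)^d$. There are at most $2^d$ diagrams with $d$
boxes, and the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{PropKey}}
Let $X_0$ be the largest scale not exceeding $n^{19/20}$, and let $X_1$ be the
largest scale. For $X_0\le X\le X_1$, we have two telescoping sums over scales:
\[
\tZ_X=\tZ_{X_0}+\sum_{X_0<X'\le X}(\tZ_{X'}-\tZ_{X'-\Delta})
=\tZ_{X_1}-\sum_{X<X'\le X_1}(\tZ_{X'}-\tZ_{X'-\Delta}).
\]
The weight of a given monomial at scale $X$ is a constant times $X^{k-d-j+17k'}$.
If this exponent is at most zero, we read the coefficient of the monomial from the
first sum. Otherwise we read it from the second. In both cases, the weight of the
monomial at scale $X$ is at most its weight at each scale $X_0$, $X'$ or $X_1$
indexing a term of the chosen sum. Hence Lemmas \ref{LemStep} and \ref{LemEnds} give
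\[
\|\tZ_X\|_X\le2e+e+M\sum_{X'>X_0}e^{-X'}.
\]
By Lemma \ref{LemEnds}, this also holds for $X<X_0$. Taking the maximum over $X$
yields $M\le3e+o(1)M$, so $M\le9$ for large $n$. \qed

\section{Reduction to one long row}\label{SectRow}

Let $F^{\le J}$ denote the part of $F^\circ$ of degree at most $J$, and put
\[
W_n=Z^\circ\exp(-F^{\le D}),\qquad Q(\Gamma;\hbar)=\sum_{d=0}^Dq_d(\Gamma;\hbar).
\]
The series $W_n$ counts the factorisations all of whose orbits have more than $D$ points.

\begin{proposition}\label{PropRow}
For every even $\delta$-hyperbolic triple $\Lambda$ of partitions of $n$,
\[
\br{W_n}_\Lambda/n!=2\,Q(\Lambda;1/n)+O(e^{-2\eta n}).
\]
\end{proposition}

\begin{proof}
We decompose $Z$ according to frames at the scale $X=D+\Delta$. Their lines are
longer than $\eta n/2$, so $s\le2/\eta$, and there are $n^{O(1)}$ frames. Fix one of
them, and put
\[
d=n-|\omega|,\qquad U=\Phi(Z_Y)^\circ\exp(-F^{\le D}),\qquad U_d=[t^d]\,U.
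\]
The series $F_0^\circ-F^{\le D}$ consists of planar terms of degree greater than $D$
and non-planar terms of degree at most $D$. So Lemma \ref{LemCount} gives
\[
\|F_0^\circ-F^{\le D}\|_X\le X^2\sum_{m>D}(C\rho)^m
+\sum_{1\le m\le D}(C\rho)^m\sum_{1\le\gamma\le m}m^2(m/X)^{2\gamma-2}\le1.
\]
By Lemma \ref{LemShift} and Proposition \ref{PropKey}, on the torus,
\begin{equation}\label{EqU}
\|U\|_X\le Ce^{(s+1)X}.
\end{equation}

The quantity $\br V_{\Lambda\setminus S}$ equals
$\prod_{P\notin S}\sum_b\epsilon_bz_{r(P),b}^{|P|}$. Therefore, by Lemma
\ref{LemPeel}, the contribution of $\omega$ to $\br{W_n}_\Lambda/n!$ is
\begin{equation}\label{EqContribution}
\frac{H_\omega}{n!}\sum_{S\subseteq\Lambda}\ \sum_{\phi:\Lambda\setminus S\to[s]}
\pm\,[\bz^{\bx-\mathbf l}]\;\Xi\,\br{U_d}_S .
\end{equation}
Here $l_{r,b}$ is the total size of the parts of colour $r$ that $\phi$ assigns to
line $b$. Let $|S|_r$ be the total size of the parts of colour $r$ in $S$. A
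non-zero term has $|S|_r\le d$. We shall bound \eqref{EqContribution} in terms of
\[
y_0=\eta/2,\qquad y_b=x_b/n\quad(1\le b\le s),\qquad\Upsilon=y_0^d\prod_{b=1}^sy_b^{x_b}.
\]

\emph{The number of assignments.}
Only non-positive powers of $\bz$ occur in $U_d$, and $\Xi$ is a series in the
ratios $z_{r,b'}/z_{r,b}$ with $b<b'$. So a non-zero term satisfies
$\sum_{b\le m}(l_{r,b}-x_b)\ge0$ for every $m\le s$. For $m=s$, this sum equals
$d-|S|_r$. Since $y_1\ge\dots\ge y_s\ge y_0$, summation by parts gives
\[
\prod_by_b^{l_{r,b}}\ge\Upsilon\,y_0^{-|S|_r}\qquad(r=1,2,3).
\]
Raise this to the power $1/a_r$, multiply over $r$, and sum over the assignments
giving non-zero terms. The left side is then at most
$\prod_{P\notin S}\sum_{b\ge1}y_b^{|P|/a_{r(P)}}$. As $\sum_{b\ge1}y_b\le1$, each
factor is at most $1$, except for deficient parts, where it is at most $s$. The
number of such assignments is thus at most
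\[
C_\eta^{\delta n}\,\Upsilon^{\kappa-1}\prod_{P\in S}y_0^{|P|/a_{r(P)}}.
\]

\emph{The sum over $S$.}
We have $im_i(\lambda^r)\le n$, so \eqref{EqSubsets} applies with
$\zeta^r_i=w_X(p^r_i)/n$. Moreover $y_0^{i/a_r}\le2^i\zeta^r_i$ if $i\ge a_r$, and
$y_0^{i/a_r}\le C_\eta\zeta^r_i$ otherwise. Hence, on the torus,
\[
\sum_S|\br{U_d}_S|\prod_{P\in S}y_0^{|P|/a_{r(P)}}
\le C_\eta^{\delta n}\,8^d\,(X/\rho)^d\,\|U\|_X .
\]

\emph{The hook lengths.}
In \eqref{EqHook}, the product over one line of the remainder telescopes to a
number at most $n$. So $H_\omega\le n^{s^2}\prod_bx_b!$, and Stirling's formula gives
\[
H_\omega/n!\le n^{O(1)}(e/n)^d\prod_by_b^{x_b}.
\]

Combine these three bounds with \eqref{EqU}, and with Cauchy's formula and \eqref{EqTorus}. The
modulus of \eqref{EqContribution} is at most
\[
n^{O(1)}C_\eta^{\delta n}\,e^{(s+1)X}\,C^d\,\Upsilon^\kappa .
\]
Put $L=\log(1/y_0)$, which is large when $\eta$ is small. Then
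$C^dy_0^{\kappa d}\le e^{-\kappa Ld/2}$. For $b\ge2$ we have $y_0\le y_b\le1/2$, so
$y_b^{x_b}\le e^{-L\eta n/2}$. Therefore
\[
e^{(s+1)X}C^d\Upsilon^\kappa\le
\exp\Big(2(s+1)\eta n-\frac{\kappa L}2\big(d+\max(s-1,0)\,\eta n\big)\Big).
\]
For small $\eta$, this is at most $e^{-3\eta n}$ whenever $s\ge2$ or $d>D$. For small
$\delta$, the total contribution of these frames is $O(e^{-2\eta n})$.

The remaining frames consist of one line of length $n-d$ with $d\le D$, and they have
$Y=D$. In degree at most $D$, the restriction to the $Y\times Y$ square has no
effect, and $\exp(-F^{\le D})$ agrees with $1/Z^\circ$. If the line is a row, then
$\Xi=1$, all signs are positive, and $\br{U_d}_S$ is a multiple of
$\prod_rz_{r,1}^{|S|_r-d}$. Extracting the coefficient in \eqref{EqContribution}
then amounts to setting $\bz=1$, and the result is $q_d(\Lambda;1/n)$.

Transposition of diagrams corresponds to $p^r_i\mapsto(-1)^{i-1}p^r_i$. This
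involution fixes $F^{\le D}$, and it fixes the monomial indexed by $\Lambda$ since
$\Lambda$ is even. So the columns contribute the same amount as the rows.
\end{proof}

\section{Evaluating the main term}\label{SectZero}

Proposition \ref{PropRow} has an additive error, so we need a lower bound for $Q$.
We prove one on a complex disc, and allow extra parameters. For a collection
$\Gamma$ and complex numbers $\zeta=(\zeta_P)_{P\in\Gamma}$, define
$Q(\Gamma;\hbar,\zeta)$ like $Q(\Gamma;\hbar)$, with the term of $S$ in
\eqref{EqDefq} multiplied by $\zeta^S=\prod_{P\in S}\zeta_P$.

\begin{proposition}\label{PropZero}
Suppose that $\Gamma$ has at most $3n$ parts, of which at most $\delta n$ are
deficient. If $|\hbar|\le4/n$ and $|\zeta_P|\le2$ for all $P$, then
\[
e^{-C\eta^2n}\le|Q(\Gamma;\hbar,\zeta)|\le e^{C\eta^2n}.
\]
\end{proposition}

\subsection{Two lemmas on non-vanishing}
The first lemma is the classical induction for polymer systems \cite{GK,Dob}.

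\begin{lemma}\label{LemPolymer}
Give each non-empty subset $S$ of a finite set $\Gamma$ a complex weight $v(S)$,
and suppose that $\sum_{S\ni P}2^{\#S}|v(S)|\le\xi\le1$ for every $P\in\Gamma$. For
$\Gamma'\subseteq\Gamma$, let $\mathcal Z_{\Gamma'}$ be the sum of $\prod_iv(S_i)$
over all families $\{S_i\}$ of disjoint non-empty subsets of $\Gamma'$. Then
$\mathcal Z_{\Gamma'}\ne0$, and
$|\mathcal Z_{\Gamma'}/\mathcal Z_{\Gamma'\setminus P}-1|\le\xi/2$ for $P\in\Gamma'$.
\end{lemma}

\begin{proof}
We have
$\mathcal Z_{\Gamma'}=\mathcal Z_{\Gamma'\setminus P}+\sum_{P\in S\subseteq\Gamma'}v(S)\mathcal Z_{\Gamma'\setminus S}$.
By induction on $\#\Gamma'$, each ratio
$\mathcal Z_{\Gamma'\setminus S}/\mathcal Z_{\Gamma'\setminus P}$ has modulus at most
$2^{\#S-1}$.
\end{proof}

The second lemma deals with the sum over $d$, in which $d$ is both an exponent and a
parameter. It is a simple case of analytic stationary phase, in the spirit of \cite{Sjo}.

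\begin{lemma}\label{LemGauss}
Let $\Theta(u,y)$ be holomorphic on a neighbourhood of the set $|u|\le e^6$,
$|y|\le6D$. Suppose that $|\Theta|\le\xi D$ on this set, where $\xi\le1/20$. If $D$ exceeds an
absolute constant, then
\[
\tfrac13e^{-2\xi D}\le\Big|\sum_{d=0}^D[u^d]\,e^{\Theta(u,d)}\Big|\le3e^{2\xi D}.
\]
\end{lemma}

\begin{proof}
Put $f(v,y)=\Theta(e^v,Dy)/D$. By Cauchy's inequalities, its first and second
derivatives have modulus at most $\xi$ for $|v|,|y|\le4$. The contraction principle
gives a point $(v_0,y_0)$ with $|v_0|,|y_0|\le\xi$ at which $\partial_vf=y_0$ and
$\partial_yf=v_0$. For $|w|\le3$, define
\[
E(w)=f(v_0+w,y_0+\bar w)-(v_0+w)(y_0+\bar w).
\]
Then $|E(0)|\le2\xi$ and $\big|E(w)-E(0)+|w|^2\big|\le2\xi|w|^2$. Comparison with
the Gaussian integral gives
\begin{equation}\label{EqLaplace}
\Big|\frac D\pi\int_{|w|\le3}e^{D(E(w)-E(0))}\,d^2w-1\Big|
\le e^{-9D}+\frac1{1-2\xi}-1\le\frac12.
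\end{equation}

Let $\varphi(w)=\sum_k\varphi_kw^k$ be holomorphic on a neighbourhood of the disc $|w|\le3$, with
modulus at most $A$ on the disc, and let $|w_0|\le3/2$. In polar coordinates,
\[
\frac D\pi\int_{|w|\le3}e^{-D|w|^2+Dw_0w}\varphi(\bar w)\,d^2w
=\sum_k\varphi_kw_0^k\int_0^{9D}\frac{e^{-x}x^k}{k!}\,dx.
\]
Since $|\varphi_kw_0^k|\le A2^{-k}$, this differs from $\varphi(w_0)$ by at most
$2Ae^{-9D/2}$.

Put $c_d(y)=[u^d]e^{\Theta(u,Dy)}$, so that $|c_d(y)|\le e^{\xi D-6d}$ for $|y|\le6$.
For $d\le D$, apply the previous estimate to
\[
\varphi(w)=c_d(y_0+w)\,e^{v_0(d-D(y_0+w))},\qquad w_0=d/D-y_0,\qquad A=e^{6\xi D}.
\]
We obtain
\[
c_d(d/D)=\frac D\pi\int_{|w|\le3}e^{-D(v_0+w)(y_0+\bar w)}\,e^{d(v_0+w)}\,c_d(y_0+\bar w)\,d^2w+O(e^{-4D}).
\]
Sum over $d\le D$. Adding the integrals with $d>D$ changes the sum by
$O(e^{8\xi D-2D})$, and the integrands summed over all $d\ge0$ give $e^{DE(w)}$. Hence
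\[
\sum_{d=0}^Dc_d(d/D)=\frac D\pi\int_{|w|\le3}e^{DE(w)}\,d^2w+O(e^{-D}),
\]
with an absolute implied constant. Now use \eqref{EqLaplace}.
\end{proof}

\subsection{Proof of Proposition \ref{PropZero}}
We may assume that $\hbar\ne0$. Set $t=\hbar u$ and $x=1/\hbar-y$, with $|u|\le e^6$
and $|y|\le6D$. Then $|t|\le C/n$ and $|1/x|\le5/n$.

The series $A_x$ is obtained from $Z$ by substituting $p^r-1$ for $p^r$,
$t(1+1/x)$ for $g_0$, and $tx^{-j-1}$ for $g_j$ when $j\ge1$. Make the same substitution in $F$,
subtract $F^\circ$, and keep the terms of degree at most $D$. Call the result
$\Sigma$. Its convergence is part of the estimate below, and $A_x/Z^\circ$ agrees with
$e^\Sigma$ up to degree $D$ in $t$.

Give $p^r_i$ the weight $50^in$, or $50^i\delta n$ if it is deficient, and denote
the resulting norm by $\|\cdot\|_*$. Consider the contribution to $\Sigma$ of one
monomial of $F$, and expand its factors $p^r_i-1$. In every term but one, some variable of
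weight at least $\delta n$ has been replaced by $-1$. In the remaining term there is
a spare factor $1/x$: it comes from some $g_{j'}$ with $j'\ge1$ if $j\ge1$, and from
$(1+1/x)^d-1$ if $j=0$. So this contribution has norm at most
\[
\frac{C^{d+j}}{\delta n}\,n^{k-d-j}\,\delta^{k'}
\]
times the coefficient of the monomial. By Lemma \ref{LemCount},
\[
\|\Sigma\|_*\le\frac n\delta\sum_{d,j,\gamma,k'}C^{d+j}(d/n)^{2\gamma}\delta^{k'},
\]
where $1\le d\le D$ and \eqref{EqEuler} holds. For fixed $\gamma$ and $k'$, the second
inequality in \eqref{EqEuler} gives $\sum_{d,j}d^2C^{d+j}\le C_1^{2\gamma+k'}$ with
$C_1$ absolute. It also forces $k'\ge3$ when $\gamma=0$, so the planar terms have sum at most
$C\delta^3$. For $\gamma\ge1$, use $(d/n)^{2\gamma}\le d^2n^{-2}\eta^{2\gamma-2}$;
these terms have sum at most $Cn^{-2}$. Thus, for large $n$,
\[
\|\Sigma\|_*\le C\delta^2n.
\]

By the rule for differentiating an exponential,
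\[
\sum_{S\subseteq\Gamma}\zeta^S\br{e^\Sigma}_S=e^{\br\Sigma_\emptyset}\,\mathcal Z_\Gamma,
\]
where $\mathcal Z_\Gamma$ is as in Lemma \ref{LemPolymer} with
$v(S)=\zeta^S\br\Sigma_S$. Let $P$ have size $i$ and colour $r$. Apply
\eqref{EqSubsets} to $\partial\Sigma/\partial p^r_i$, with $25$ in place of $50$ in the
weights. Since $im\le2^{im}$ for every exponent $m$ of $p^r_i$, we get
\[
\sum_{S\ni P}2^{\#S}|v(S)|\le\sum_{S\ni P}4^{\#S}|\br\Sigma_S|
\le\frac{\|\Sigma\|_*}{\delta n}\le C\delta.
\]
Remove the parts one at a time, and add the principal logarithms of the ratios in
Lemma \ref{LemPolymer}. This shows that
\[
\sum_{S\subseteq\Gamma}\zeta^S\br{e^\Sigma}_S=e^{\Psi(u,y)},
\]
where $\Psi$ is holomorphic and $|\Psi|\le C\delta n\le\eta D$. Consequently
\[
Q(\Gamma;\hbar,\zeta)=\sum_{d=0}^D\ \prod_{i<d}(1-i\hbar)^{-1}\ [u^d]\,e^{\Psi(u,d)}.
\]

It remains to absorb the product. Let $\psi_m$ be the $m$th forward difference at
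$0$ of the function $i\mapsto-\log(1-i\hbar)$. Bounding the $m$th derivative gives
$|\psi_m|\le(m-1)!\,(8/n)^m$ for $1\le m\le D$. By Newton's formula, the polynomial
$\psi(y)=\sum_{m=1}^D\psi_m\binom y{m+1}$ satisfies
$e^{\psi(d)}=\prod_{i<d}(1-i\hbar)^{-1}$ for $0\le d\le D$. For $|y|\le6D$, we have
$|\psi(y)|\le7D\sum_{m\ge1}(56\eta)^m\le C\eta D$. Lemma \ref{LemGauss}, applied to
$\Theta=\Psi+\psi$ with $\xi=C\eta$, completes the proof. \qed

\begin{corollary}\label{CorB}
Let $\Gamma$ be as in Proposition \ref{PropZero}. For $P\in\Gamma$ and $1\le j,J\le D$,
\begin{gather}
|B_j(\Gamma)|\le n(n/4)^j,\qquad|B_j(\Gamma)-B_j(\Gamma\setminus P)|\le(n/4)^j,\label{EqBbound}\\
Q(\Gamma;1/n)=\exp\Big(\sum_{j\le J}B_j(\Gamma)\,n^{-j}+O(n4^{-J})\Big).\label{EqQexp}
\end{gather}
Moreover, there is an absolute constant $C_2$ such that, for every $j\ge1$ and every
collection $\Gamma'$ with $\ell$ parts,
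\begin{equation}\label{EqBfew}
|B_j(\Gamma')|\le\big(C_2(\ell+j)\big)^{j+1}.
\end{equation}
In particular, $B_j$ has degree at most $j+1$.
\end{corollary}

\begin{proof}
The function $Q(\Gamma;\hbar)$ is holomorphic and non-zero for $|\hbar|\le4/n$, and
equals $1$ at the origin. Its logarithm has real part at most $C\eta^2n\le n/2$. By
Carath\'eodory's inequality, the $j$th Taylor coefficient of the logarithm has
modulus at most $n(n/4)^j$ for every $j\ge1$. For $j\le D$ this coefficient is
$B_j(\Gamma)$, since $q_d$ vanishes to order at least $d$. This proves \eqref{EqQexp} and the
first bound in \eqref{EqBbound}.

Now vary $\zeta_P$, keeping the other parameters equal to $1$. The function $Q$ is
affine in $\zeta_P$ and has no zero with $|\zeta_P|\le2$. Hence
$|Q(\Gamma;\hbar)/Q(\Gamma\setminus P;\hbar)-1|<1/2$. The logarithm of this ratio has
modulus at most $1$, and Cauchy's inequality gives the second bound.

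Finally, $B_j$ does not depend on $n$. So \eqref{EqBfew} follows from
\eqref{EqBbound} by taking for $n$ a large constant multiple of $\ell+j$. A polynomial
with this growth on non-negative integer vectors has degree at most $j+1$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
Propositions \ref{PropRow} and \ref{PropZero} hold for some value $\delta_0$ of
$\delta$. They give $\br{W_d}_S\le d!\,e^{C\eta^2d}$ for every
$\delta_0$-hyperbolic triple $S$ of large size $d$; for triples that are not even, the left
side is zero.

Take $\delta\le\eta\delta_0$, and let $\Lambda$ be even and
$\delta$-hyperbolic. Every subtriple $S$ of size $d>D$ is then $\delta_0$-hyperbolic, so
\begin{equation}\label{EqUpper}
\br{F^\circ}_S\le\br{W_n}_S\le\br{W_d}_S\le d!\,e^{C\eta^2d}.
\end{equation}

The difference $\br{W_n}_\Lambda-\br{F^\circ}_\Lambda$ is the sum of
$\prod_b\br{F^\circ}_{S_b}$ over the partitions of $\Lambda$ into $s\ge2$ subtriples
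$S_b$ of sizes $d_b>D$. Here $s\le1/\eta$. Fix the sizes and put $y_b=d_b/n$. As in
Section \ref{SectRow}, the number of these partitions is at most
\[
\prod_by_b^{(\kappa-1)d_b}\prod_{P\in\Lambda}\sum_by_b^{|P|/a_{r(P)}}
\le s^{\delta n}\prod_by_b^{(\kappa-1)d_b}.
\]
Also $\prod_bd_b!/n!\le n^{O(1)}\prod_by_b^{d_b}$. At least one $y_b$ lies in
$[\eta,1/2]$. Therefore
\[
0\le\frac{\br{W_n}_\Lambda}{n!}-T(\Lambda)
\le n^{O(1)}\,\eta^{-\delta n}\,e^{C\eta^2n}\,\eta^{\kappa\eta n}=O(e^{-2\eta n}).
\]
By Proposition \ref{PropRow} and the lower bound in Proposition \ref{PropZero},
\begin{equation}\label{EqTQ}
T(\Lambda)=2\,Q(\Lambda;1/n)\big(1+O(e^{-\eta n})\big),\qquad
\frac{\br{W_n}_\Lambda}{n!}=T(\Lambda)\big(1+O(e^{-\eta n})\big).
\end{equation}
For $J\le\delta n$ we have $e^{-\eta n}\le4^{-J}$. The theorem now follows from
Corollary \ref{CorB}. \qed

\subsection{Small values}
Write $f_r=m_1(\lambda^r)$ and $u_r=m_2(\lambda^r)$, and let $r',r''$ be the two
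colours other than $r$. Expanding \eqref{EqDefB} gives
\begin{align*}
B_1&=(f_1-1)(f_2-1)(f_3-1)-f_1f_2f_3,\\
B_2&=(f_1-1)(f_2-1)(f_3-1)+\frac12\sum_{r=1}^3\Big(f_{r'}f_{r''}-f_r(f_{r'}+f_{r''}-1)^2\\
&\qquad\qquad+(f_r^2-3f_r+1)(1-2u_{r'}-2u_{r''})-4(2f_r-1)u_{r'}u_{r''}\Big).
\end{align*}
These can be checked against exact formulae. For an even triple
$((n),(n-2,1,1),\lambda)$ with $m_1(\lambda)=f$, the results of \cite{FR} give
$T=2(n-f)/(n-1)$. This agrees with the values $B_1=1-f$ and $B_2=(1-f^2)/2$ obtained above.

Theorem \ref{ThmMain} also identifies the exponential growth rate. Suppose that
$m_i(\lambda^r)/n\to x^r_i$ for all $i$ and $r$, along a sequence of even
$\delta$-hyperbolic triples. By dominated convergence,
\[
\frac1n\log T(\Lambda)\longrightarrow\sum_{j\ge1}B_j^{\mathrm{top}}(x),
\]
where $B_j^{\mathrm{top}}$ is the homogeneous part of $B_j$ of degree $j+1$.

\section{Factorisations with several orbits}\label{SectOrbits}

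\subsection{Proof of Theorem \ref{ThmDep}}
We decrease $\delta$ so that Theorem \ref{ThmMain} and \eqref{EqTQ} apply to every
even subtriple of $\Lambda$ of size at least $n/2$, and so that $\delta\le\kappa\eta/6$.
Write $d(S)$ for the size of a subtriple $S$. We need two estimates.

First, let $\Gamma$ and $\Gamma\setminus S$ be even subtriples of sizes $m$ and
$m-d\ge n/2$, with $d\ge1$. As $S$ has at most $3d$ parts, \eqref{EqBbound} gives
\[
\Big|\frac{B_j(\Gamma)}{m^j}-\frac{B_j(\Gamma\setminus S)}{(m-d)^j}\Big|\le(3+2j)\,d\,2^{-j}
\qquad(j\le D).
\]
Apply Theorem \ref{ThmMain} to both triples, with $\lceil2\log_2n\rceil$ terms. We get
$T(\Gamma\setminus S)\le C^dT(\Gamma)$, whence
\begin{equation}\label{EqMerge}
\br{F^\circ}_{\Gamma\setminus S}\le(C/n)^d\,\br{F^\circ}_\Gamma .
\end{equation}

Second, give $t$ the weight $1/n$, and give $p^r_i$ the weight $n$, or $\eta n$ if it
is deficient. These weights satisfy the condition in \eqref{EqSubsets} with $\zeta^r_i=1$.
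A monomial of $F^\circ$ has weight $n^{2-2\gamma}\eta^{k'}$. For $d\le D$,
Lemma \ref{LemCount} and \eqref{EqEuler} show that the part of $F^\circ$ of degree $d$
has norm at most $n^2(C\eta^\kappa)^d$, and that its non-planar part has norm at most
$(C\eta^\kappa)^d$. In particular,
\begin{equation}\label{EqSmall}
\sum_{d(S)=d}\br{F^\circ}_S\,n^{-d}\le n^2(C\eta^\kappa)^d\qquad(d\le D).
\end{equation}

\emph{There is a giant orbit.}
By \eqref{EqEuler}, the planar orbits of a factorisation of type $\Lambda$ cover at
most $\delta n/\kappa\le D$ points. Fix the set of parts that they use. Its
complement $\Gamma$ is an even subtriple of size $m\ge n-D$. Let $F'$ be the
non-planar part of $F^{\le D}$. The ways to complete the factorisation have total weight
\[
\sum_{S\subseteq\Gamma}\br{e^{F'}}_S\,\br{W_n}_{\Gamma\setminus S}
\ \ge\ \br{F^\circ}_\Gamma\ \ge\ m!\,e^{-C\eta^2n}.
\]
For small $\eta$, the series $F'$ has norm at most $1$ even when $t$ has weight $30/n$.
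So the sum of $\br{e^{F'}}_S$ over the subtriples of size $d$ is at most $e\,(n/30)^d$. By
\eqref{EqUpper},
\[
\br{W_n}_{\Gamma\setminus S}\le(m-d)!\,e^{C\eta^2n}\le m!\,(3/n)^de^{C\eta^2n}.
\]
The terms with $d(S)>D$ therefore form a proportion at most
$Ce^{C\eta^2n}10^{-D}=O(e^{-\eta n})$ of the total.

For $d(S)\le D$, apply \eqref{EqTQ} to $\Gamma\setminus S$. It shows that transitive
factorisations account for all but a proportion $O(e^{-\eta n/2})$ of
$\br{W_n}_{\Gamma\setminus S}$. Hence, with probability $1-O(e^{-\eta n/2})$, one orbit
has at least $n-2D$ points and every other orbit has at most $D$.

\emph{The other orbits are small.}
Consider the factorisations with an orbit of size at least $n-2D$ and another of size
in $(J,D]$. Let $S$ be the set of parts in the second orbit, and $\Gamma$ the set of parts in
the two together. By \eqref{EqMerge} and \eqref{EqSmall}, their total weight is at most
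\[
\sum_\Gamma\br{Z^\circ}_{\Lambda\setminus\Gamma}\sum_S\br{F^\circ}_S\br{F^\circ}_{\Gamma\setminus S}
\le\sum_\Gamma\br{Z^\circ}_{\Lambda\setminus\Gamma}\br{F^\circ}_\Gamma\sum_{d>J}n^2(C\eta^\kappa)^d
\le n^24^{-J}\br{Z^\circ}_\Lambda .
\]
The last step uses that $\eta$ is small, and that at most one orbit has more than $n/2$
points. This proves the second assertion of the theorem.

Sum over the sets $S$ of parts outside the giant orbit, and apply Theorem
\ref{ThmMain} to that orbit. All terms are non-negative, so we obtain
\begin{equation}\label{EqR}
R(\Lambda)=\big(2+O(n^24^{-J})\big)\sum_{\substack{S\subseteq\Lambda\\ d(S)\le2D}}
\frac{\br{\exp F^{\le J}}_S}{(n)_{d(S)}}\,
\exp\Bigg(\sum_{j=1}^J\frac{B_j(\Lambda\setminus S)}{(n-d(S))^j}\Bigg).
\end{equation}
A subtriple $S$ contributes only if all its parts are at most $J$. So the sum depends
only on $n$ and the multiplicities $m_i(\lambda^r)$ with $i\le J$. This proves the first
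assertion. \qed

\subsection{Proof of Corollary \ref{CorFew}}
The triple is $\delta$-hyperbolic for large $n$. Apply Theorem \ref{ThmMain} with
$J=\lceil\log_2n\rceil$. If $\ell=o(n^{2/3})$, then \eqref{EqBfew} shows that the terms
with $j\ge2$ have sum $o(1)$. The value of $B_1$ gives the first formula.

Now let $\ell=o(n^{1/2})$. We may give $p^r_i$ the weight $2^i\ell$ in
\eqref{EqSubsets}. A monomial of $F^\circ$ has $k=d+2-2\gamma$ and $2\gamma\le d$, so
Lemma \ref{LemCount} replaces the right side of \eqref{EqSmall} by
$\ell^2(C(\ell+d)/n)^d$. Repeat the argument for small orbits with this bound. It shows
that an orbit of size between $2$ and $D$ occurs with probability $O(\ell^4/n^2)+o(1)=o(1)$.

Thus almost all factorisations consist of a giant orbit and some number $k\le\ell$ of
common fixed points. Their contribution to $R(\Lambda)$ is
$(f_1)_k(f_2)_k(f_3)_k/(k!\,(n)_k)$ times the value of $T$ on the remaining triple. By
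the first formula, this value is $2+o(1)$ uniformly in $k$. This gives the second
formula. The sum in it lies between $1+f_1f_2f_3/n$ and $\exp(2f_1f_2f_3/n)$, which
proves the last assertion. \qed

\subsection{The limits of short cycle dependence}\label{SubsectLimits}
The order $\log n$ in Theorem \ref{ThmDep} is best possible. Take an even triple
$\Lambda=((n),(n-a,1^a),\lambda)$ with $a=\lfloor\delta n\rfloor$, and fix
$\sigma\in\Cl_\lambda$. The bijective formula of \cite[Section 3]{FR} can be written as
\[
R(\Lambda)=\frac{2n}{n-a+1}\;
\mathbb P\big(\text{a uniform $(a-1)$-subset of $[n]$ contains no cycle of }\sigma\big).
\]
If all parts of $\lambda$ are at least $n/3$, then $R(\Lambda)\to2/(1-\delta)$. Suppose
instead that $\lambda$ has at least $n/(2i)$ parts equal to
$i=\lfloor\log n/(2\log(1/\delta))\rfloor$, and no smaller part. The expected number of
these cycles contained in the subset tends to infinity, and the events are pairwise
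negatively correlated. By Chebyshev's inequality, $R(\Lambda)\to0$. Yet the two choices of
$\lambda$ have the same multiplicities below $i$.

The thresholds in Definition \ref{DefHyp} cannot be replaced by $(3,3,3)$ in Theorem \ref{ThmMain}. For $n=3k$, the
even triple $((3^{k-2},1^6),(3^k),(3^k))$ has $n+4$ parts, so $T=0$ by Lemma \ref{LemCount}.

Our constant $\delta$ is small, and we have not computed it. The argument does not reach
every triple whose genus is linear in $n$, and we leave that range open.

\begin{question}
Fix $\xi>0$. Is there a constant $A$ such that $T(\Lambda')\sim T(\Lambda)$ whenever
$\Lambda$ and $\Lambda'$ are even triples of partitions of $n$, each with at most
$(1-\xi)n$ parts, whose multiplicities agree up to $A\log n$?
\end{question}

\end{document}
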